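\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ps}{\mathcal{P}_*}
\newcommand{\Pm}{\mathcal{P}_{\mathrm{mod}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ae}{(A_{\exp})}
\newcommand{\dist}{\operatorname{dist}}

\title[Vector-valued Fourier hyperfunctions]{A linear topological invariant for vector-valued Fourier hyperfunctions in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

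\begin{document}

\begin{abstract}
We investigate for which locally convex spaces $E$ there is a flabby sheaf of $E$-valued Fourier hyperfunctions in $d\geq 2$ variables. Within a class containing all Fr\'echet spaces, complete $(DF)$-spaces and $(PLS)$-spaces, this happens precisely when $E$ satisfies an exponential version of Vogt's condition $(A)$. In particular, unlike in one variable, there is no such sheaf with values in the distributions or the tempered distributions. This answers a question of Kruse in the negative. We also show that distribution-valued modified Fourier hyperfunctions exist in every dimension.
\end{abstract}

\maketitle

\section{Introduction}

Fourier hyperfunctions were proposed by Sato and constructed in several variables by Kawai \cite{Kawai}. They extend the flabby sheaf of hyperfunctions from $\R^d$ to its radial compactification $\D^d$, in such a way that the Fourier transform acts on the global sections. Vector-valued versions arise in quantum field theory and in equations depending on a parameter. They cannot be defined by tensor products, because hyperfunctions on an open set carry no useful topology. Whether they exist at all depends on the linear topological structure of the range space $E$.

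For compact $K\subseteq\D^d$, let $\Ps(K)$ be the space of exponentially decreasing holomorphic germs on $K$. We say that $E$ \emph{admits Fourier hyperfunctions in $d$ variables} if there is a flabby sheaf on $\D^d$ whose sections supported in $K$ form the space $L(\Ps(K),E)$, for each $K$. This is the notion of a ``reasonable theory'' introduced by Doma\'nski and Langenbruch \cite{DL} for hyperfunctions on $\R^d$, and transferred to $\D^1$ by Kruse \cite{Kruse}.

Hilbert spaces \cite{IN} and Fr\'echet spaces \cite{Junker} admit Fourier hyperfunctions. Doma\'nski and Langenbruch showed that an ultrabornological $(PLS)$-space admits hyperfunctions on $\R^d$ if and only if it has the property $(PA)$, whatever the dimension \cite[Theorem 8.9]{DL}. Kruse \cite{Kruse} proved that the same property characterizes the existence of Fourier hyperfunctions in one variable. This covers the spaces $\mathcal{S}'$ and $\mathcal{D}'$ of (tempered) distributions. He asked whether his results carry over to several variables \cite[Problem 5.14(iv)]{Kruse}. To our knowledge, the case $d\geq2$ had been settled positively only for Fr\'echet spaces and their products; see the introduction of \cite{Kruse} for an earlier attempt to go further.

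We show that the answer is negative, and we determine the condition that replaces $(PA)$. We call it $\Ae$. If $E$ has a fundamental sequence $(D_n)$ of bounded sets, it reads
\[
\exists n\ \forall m\ \exists k,C:\qquad D_m\subseteq rD_n+Ce^{-r}D_k,\qquad \forall r\geq 1.
\]
Vogt's condition $(A)$ \cite{Vogt75} has negative powers of $r$ in place of $e^{-r}$. Our principal result (Theorem \ref{main}) states that, for $d\geq 2$, a locally complete space with a fundamental bounded resolution admits Fourier hyperfunctions in $d$ variables if and only if it satisfies $\Ae$. The resolution hypothesis holds for Fr\'echet, $(DF)$- and $(PLS)$-spaces. It is used only for the necessity of $\Ae$, and we do not know whether it can be dropped. It follows that $\mathcal{S}'$ and $\mathcal{D}'$ admit Fourier hyperfunctions only for $d=1$ (Corollary \ref{negative}). On the other hand, some non-metrizable $(DF)$-spaces admit them in all dimensions (Example \ref{positive}).

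Our method comes from the work of Debrouwere and Van Boxstael \cite{DVB} on weighted spaces of holomorphic functions on strips. They treat the invariant $(\Omega)$ as a log-convex inequality for weighted holomorphic functions representing the dual space. They prove it by moving a local three-circles inequality along the strip, and they test its sharpness on translates of a single rapidly decreasing entire function. We apply both ideas to $\Ps(K)$.

In a strip, smallness only has to travel a bounded distance. For $d\geq2$, it must also travel from a narrow cone to a wider one, inside a tube of fixed height. Near a point $x$ this distance is proportional to $|x|$, so the exponent in the log-convex inequality decays exponentially in $|x|$. As a result, $\Ps(K)'$ usually fails $(\Omega)$ (Theorem \ref{omega}). It does satisfy a logarithmic substitute, and this substitute matches $\Ae$ exactly. We pass from the inequality to the sheaf by a Mittag-Leffler argument modelled on Vogt's splitting theory \cite{Vogt87}, combined with the classical duality construction of hyperfunctions \cite{Schapira}.

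For modified Fourier hyperfunctions \cite{Saburi} the tubes are replaced by complex cones, and the obstruction disappears. We show that this theory can be given values in $\mathcal{S}'$ and $\mathcal{D}'$ in every dimension (Theorem \ref{modified}).

Section \ref{prelim} introduces the spaces and the invariants. Section \ref{results} contains the statements of the three theorems, together with examples. Their proofs occupy Sections \ref{sec-omega}--\ref{sec-mod}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}
We put $\N=\{1,2,\dots\}$. Points of $\C^d$ are written $z=x+iy$, and $B(z,r)$ is the open Euclidean ball in $\C^d$. The letter $E$ stands for a complex locally convex Hausdorff space (lcHs). A \emph{disk} is a bounded absolutely convex set $B\subseteq E$. It is a \emph{Banach disk} if its span $E_B$, normed by the gauge of $B$, is complete. We call $E$ \emph{locally complete} if each bounded set lies in a Banach disk. For a functional $f$ and $v\in E$, we write $f\otimes v$ for the map $\varphi\mapsto f(\varphi)v$.

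A \emph{fundamental bounded resolution} of $E$ is a family $(D_\sigma)_{\sigma\in\N^\N}$ of disks such that $D_\sigma\subseteq D_\tau$ whenever $\sigma\leq\tau$ pointwise, and such that every bounded set is contained in some $D_\sigma$. Spaces with a fundamental sequence of bounded sets have one. The property passes to subspaces and countable products \cite[Proposition 2.4]{FGK}. Hence Fr\'echet, $(DF)$- and $(PLS)$-spaces have one.

\subsection{Exponentially decreasing germs}\label{germs}
The space $\D^d=\R^d\cup\{\omega\infty\mid\omega\in S^{d-1}\}$ is topologized so that $x\mapsto x/(1+|x|)$, $\omega\infty\mapsto\omega$ is a homeomorphism onto the closed unit ball. For compact $K\subseteq\D^d$ put $K_0=K\cap\R^d$ and $K_\infty=\{\omega\mid\omega\infty\in K\}$. For $n\in\N$ define
\begin{align*}
V_n(K)&=\{x\in\R^d\mid\dist(x,K_0)<1/n\}\cup\{x\in\R^d\mid |x|>n,\ \dist(x/|x|,K_\infty)<1/n\},\\
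U_n(K)&=\{x+iy\mid x\in V_n(K),\ |y|<1/n\}.
\end{align*}
The sets $\widetilde V_n(K)=V_n(K)\cup\{\omega\infty\mid\dist(\omega,K_\infty)<1/n\}$ form a base of open neighborhoods of $K$ in $\D^d$. From $\bigl|v/|v|-w/|w|\bigr|\leq2|v-w|/|v|$ we obtain
\begin{equation}\label{balls}
V_{2n}(K)+B\bigl(0,\tfrac1{2n}\bigr)\subseteq U_n(K),\qquad U_{n+1}(K)+B\bigl(0,\tfrac1{n(n+1)}\bigr)\subseteq U_n(K).
\end{equation}
For $\varphi$ holomorphic on $U_n(K)$ we set
\[
|\varphi|_n=\sup_{z\in U_n(K)}e^{|x|/n}|\varphi(z)|,\qquad \|\varphi\|_n^2=\int_{U_n(K)}e^{2|x|/n}|\varphi(z)|^2\,dx\,dy.
\]
Let $G_n=G_n(K)$ be the Hilbert space of those $\varphi$ with $\|\varphi\|_n<\infty$, and let $\|\cdot\|_n^*$ be the norm of $G_n'$. By \eqref{balls} and the mean value inequality,
\begin{equation}\label{point}
|\varphi(z)|\leq C_ne^{-|x|/n}\|\varphi\|_n,\qquad \forall z\in U_{n+1}(K).
\end{equation}
Thus the two scales of norms are equivalent:
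\begin{equation}\label{equiv}
|\varphi|_{n+1}\leq C_n\|\varphi\|_n,\qquad\|\varphi\|_{n+1}\leq C_n'|\varphi|_n.
\end{equation}

The restriction $G_n\to G_{n+1}$ has norm at most $1$. It is injective, since each component of $U_n(K)$ meets $U_{n+1}(K)$. It is also Hilbert--Schmidt. Indeed, if $(\varphi_l)$ is an orthonormal basis of $G_n$, then \eqref{point} gives $\sum_l|\varphi_l(z)|^2\leq C_n^2e^{-2|x|/n}$ on $U_{n+1}(K)$, whence $\sum_l\|\varphi_l\|_{n+1}^2<\infty$. Consequently $G_n\to G_{n+2}$ is nuclear, and
\[
\Ps(K)=\varinjlim_n G_n(K)
\]
is reflexive, with a nuclear Fr\'echet space as its dual. By \eqref{equiv}, it is Kawai's space of germs. Note that $\Ps(\emptyset)=\{0\}$.

\subsection{Vector-valued Fourier hyperfunctions}
We shall use the scalar theory in the following form.

\begin{theorem}[{\cite[Theorem 2.2.1 and Section 3.2]{Kawai}, see also \cite[pp.~247--248]{Saburi}}]\label{kawai}
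The space $\Ps(\D^d)$ is dense in $\Ps(K)$ for every compact $K\subseteq\D^d$. There is a flabby sheaf on $\D^d$ with global sections $\Ps(\D^d)'$, whose sections supported in $K$ form the subspace $\Ps(K)'$.
\end{theorem}

We write $\A(K)=L(\Ps(K),E)$. By density, $\A(K)$ is a subspace of $\A(\D^d)$.

\begin{definition}
The space $E$ \emph{admits Fourier hyperfunctions in $d$ variables} if there is a flabby sheaf of vector spaces on $\D^d$ with global sections $\A(\D^d)$ such that, for every compact $K\subseteq\D^d$, the sections supported in $K$ form the subspace $\A(K)$.
\end{definition}

\begin{lemma}\label{criterion}
Let $E$ be locally complete. For every family of compact sets $K_\iota\subseteq\D^d$,
\begin{equation}\label{support}
\textstyle\bigcap_\iota\A(K_\iota)=\A\bigl(\bigcap_\iota K_\iota\bigr).
\end{equation}
Moreover, $E$ admits Fourier hyperfunctions in $d$ variables if and only if the following two conditions hold.
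\begin{enumerate}
\item[(G1)] $\A(K_1\cup K_2)=\A(K_1)+\A(K_2)$ for all compact $K_1,K_2\subseteq\D^d$.
\item[(G2)] For all compact sets $K_1\supseteq K_2\supseteq\cdots$ and all $u_j\in\A(K_j)$, there is $u\in\A(\D^d)$ with $u-\sum_{l<j}u_l\in\A(K_j)$ for every $j\in\N$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following result \cite[Proposition 7]{BFJ}. Let $Y$ be a Fr\'echet--Schwartz space and $X$ a dense subspace of its strong dual $Y'$. A linear map $T\colon X\to E$ extends to an element of $L(Y',E)$ provided that $v'\circ T$ is given by an element of $Y$ for each $v'\in E'$.

Put $K=\bigcap_\iota K_\iota$ and take $u\in\bigcap_\iota\A(K_\iota)$. By Theorem \ref{kawai}, $v'\circ u\in\Ps(K)'$ for all $v'\in E'$. If $K=\emptyset$, then $u=0$. Otherwise $\Ps(\D^d)$ is a dense subspace of $\Ps(K)$, and the quoted result gives $u\in\A(K)$. This proves \eqref{support}.

Assume (G1) and (G2). For open $W\subseteq\D^d$ set $\mathcal F(W)=\A(\D^d)/\A(\D^d\setminus W)$. This presheaf has surjective restriction maps and the required sections with support. By \eqref{support}, a section that vanishes locally is zero. It remains to glue compatible sections.

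If $u_1,u_2\in\A(\D^d)$ agree on $W_1\cap W_2$, then (G1) gives $u_1-u_2=v_1-v_2$ with $v_l\in\A(\D^d\setminus W_l)$. The element $u_1-v_1=u_2-v_2$ glues them. By induction, finite families can be glued. For an arbitrary cover, choose a countable subcover $(W_j)$, and let $w_j\in\A(\D^d)$ represent the glued section on $W_1\cup\dots\cup W_j$. Apply (G2) with $K_j=\D^d\setminus(W_1\cup\dots\cup W_j)$ and $u_j=w_{j+1}-w_j$. Then $w_1+u$ is the desired section.

Conversely, suppose that the sheaf exists, and let $u\in\A(K_1\cup K_2)$. Glue $u$ on $\D^d\setminus K_2$ with $0$ on $\D^d\setminus K_1$, and extend the result to a global section $u_1$. Then $u_1\in\A(K_1)$ and $u-u_1\in\A(K_2)$, which is (G1). For (G2), glue the sections $\sum_{l<j}u_l$ on the sets $\D^d\setminus K_j$ and extend.
\end{proof}

\subsection{Linear topological invariants}
We refer to \cite[Chapter 29]{MV} for the condition $(\Omega)$. The unit ball of $G_n$ is weakly compact, hence closed in $\Ps(K)$. Therefore the dual norms of the Fr\'echet space $\Ps(K)'$ are the norms $\|\cdot\|_n$, and $\Ps(K)'$ satisfies $(\Omega)$ if and only if
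\begin{equation}\label{Om}
\forall p\ \exists q\geq p\ \forall k\geq q\ \exists\theta\in(0,1),C>0:\quad\|\varphi\|_q\leq C\|\varphi\|_p^{1-\theta}\|\varphi\|_k^\theta,\quad\forall\varphi\in G_p.
\end{equation}
By \eqref{equiv}, it suffices to verify such an inequality for the norms $|\cdot|_n$.

A \emph{fundamental sequence of bounded sets} is an increasing sequence $(D_n)$ of disks such that every bounded set is contained in one of them. A space with such a sequence satisfies $(A)$ \cite{Vogt75} if
\[
\exists n\ \forall m\in\N,s>0\ \exists k,C:\qquad D_m\subseteq rD_n+Cr^{-s}D_k,\qquad\forall r>0.
\]
We need a stronger condition, formulated for an arbitrary lcHs.

\begin{definition}
An \emph{array} in $E$ is a family $(F_{m,j})_{m,j\in\N}$ of finite subsets of $E$ such that $\bigcup_jF_{m,j}$ is bounded for each $m$. We say that $E$ satisfies $\Ae$ if for every array there are disks $B$ and $B_m$, $m\in\N$, such that
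\[
F_{m,j}\subseteq jB+e^{-j}B_m,\qquad\forall m,j\in\N.
\]
\end{definition}

For each $m$, finitely many indices $j$ can be dealt with by enlarging $B_m$. Thus it suffices to check the inclusion for $j\geq j_0(m)$. We use this remark repeatedly.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[$(i)$] Fr\'echet spaces satisfy $\Ae$. The condition passes to products and to complemented subspaces.
\item[$(ii)$] A space with a fundamental sequence $(D_n)$ of bounded sets satisfies $\Ae$ if and only if
\begin{equation}\label{DF}
\exists n\ \forall m\ \exists k,C:\qquad D_m\subseteq rD_n+Ce^{-r}D_k,\qquad\forall r\geq1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ In a Fr\'echet space, any countable family of bounded sets is absorbed by a single disk $B$. Hence $F_{m,j}\subseteq jB$ for large $j$. For products, argue coordinatewise. For complemented subspaces, apply the projection.

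$(ii)$ Clearly \eqref{DF} implies $\Ae$. Suppose that \eqref{DF} fails. Then it also fails for $C=1$ and integer $r$. So for each $n$ there is $m$ with the following property: for every $k$ there are $j=j(n,k)\in\N$ and
\[
v_{n,k}\in D_m\setminus(jD_n+e^{-j}D_k).
\]
For fixed $j$ we have $e^jD_m\subseteq D_k$ for all large $k$. Hence $j(n,k)\to\infty$ as $k\to\infty$, and $F_{n,j}=\{v_{n,k}\mid j(n,k)=j\}$ is an array. If disks $B$ and $B_n$ as in $\Ae$ existed, we could choose $n$ with $B\subseteq D_n$ and then $k$ with $B_n\subseteq D_k$. This would contradict the choice of $v_{n,k}$.
\end{proof}

\section{Main results}\label{results}

\subsection{The condition $(\Omega)$ for $\Ps(K)'$}
The first result locates the difference between one and several variables.

\begin{theorem}\label{omega}
Let $K\subseteq\D^d$ be compact. Then $\Ps(K)'$ satisfies $(\Omega)$ if and only if $d=1$, $K_\infty=\emptyset$ or $K_\infty=S^{d-1}$.
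\end{theorem}

The case $d=1$ goes back to Kruse \cite{Kruse2}, and the case $K_\infty=\emptyset$ concerns the classical spaces of analytic functionals. Theorem \ref{omega} is proved in Section \ref{sec-omega}, along with a substitute for $(\Omega)$ that holds for all $K$.

\subsection{Existence of $E$-valued Fourier hyperfunctions}

\begin{theorem}\label{main}
Let $d\geq2$ and let $E$ be a locally complete lcHs.
\begin{enumerate}
\item[$(i)$] If $E$ satisfies $\Ae$, then $E$ admits Fourier hyperfunctions in $d$ variables.
\item[$(ii)$] If $E$ has a fundamental bounded resolution and admits Fourier hyperfunctions in $d$ variables, then $E$ satisfies $\Ae$.
\end{enumerate}
\end{theorem}

The proof is given in Section \ref{sec-main}. We first draw some consequences.

\begin{corollary}\label{dual}
Let $d\geq2$. Let $F$ be a Fr\'echet space with a fundamental sequence of seminorms satisfying $2\|\cdot\|_n\leq\|\cdot\|_{n+1}$. The strong dual $F'$ admits Fourier hyperfunctions in $d$ variables if and only if
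\begin{equation}\label{DNexp}
\exists n\ \forall m\ \exists k,C:\qquad\|\xi\|_m\leq r\|\xi\|_n+Ce^{-r}\|\xi\|_k,\qquad\forall\xi\in F,\ r\geq1.
\end{equation}
\end{corollary}

\begin{proof}
The space $F'$ is complete. The polars $D_n$ of the sets $\{\|\xi\|_n\leq1\}$ are weak$^*$ compact and form a fundamental sequence of bounded sets. By the bipolar theorem, \eqref{DNexp} is equivalent to \eqref{DF}. Now apply Theorem \ref{main} and Lemma \ref{basic}$(ii)$.
\end{proof}

\begin{corollary}\label{negative}
Let $d\geq2$. None of the following spaces admits Fourier hyperfunctions in $d$ variables:
\begin{enumerate}
\item[$(i)$] the strong dual of a power series space $\Lambda_R(\alpha)$, where $R\in\{0,\infty\}$ and $\alpha_l\to\infty$;
\item[$(ii)$] the space $\mathcal{S}'(\R^N)$;
\item[$(iii)$] the space $\mathcal{D}'(X)$, where $X\subseteq\R^N$ is open and non-empty.
\end{enumerate}
\end{corollary}

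\begin{proof}
We may norm $\Lambda_R(\alpha)$ so that the $l$-th unit vector has $n$-th norm $2^ne^{t_n\alpha_l}$, where $t_n$ increases strictly to $R$. Apply \eqref{DNexp} to this vector, with $m=n+1$ and $r=r_l=e^{(t_{n+1}-t_n)\alpha_l}$. We obtain
\[
r_le^{r_l}\leq C2^{k-n}e^{(t_k-t_n)\alpha_l},
\]
which is false for large $l$. This proves $(i)$. In particular, the dual $s'$ of the space of rapidly decreasing sequences fails $\Ae$. Since $\mathcal{S}'(\R^N)\cong s'$ and $\mathcal{D}'(X)\cong(s')^\N$ \cite{Vogt83}, statements $(ii)$ and $(iii)$ follow from Lemma \ref{basic}$(i)$ and Theorem \ref{main}$(ii)$.
\end{proof}

The spaces in $(ii)$ and $(iii)$ are ultrabornological $(PLS)$-spaces with $(PA)$. They admit Fourier hyperfunctions in one variable \cite{Kruse}, and hyperfunctions on every $\R^d$ \cite{DL}. Thus Corollary \ref{negative} answers \cite[Problem 5.14(iv)]{Kruse}.

\begin{example}\label{positive}
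Put $a_{l,1}=1$, $a_{l,2}=2l$, and $a_{l,n+1}=a_{l,n}e^{a_{l,n}}$ for $n\geq2$. Let $F$ be the nuclear K\"othe space with norms $\|\xi\|_n=\sum_l|\xi_l|a_{l,n}$. Distinguishing the cases $a_{l,m}\leq r$ and $a_{l,m}>r$, we find that
\[
a_{l,m}\leq ra_{l,1}+e^{-r}a_{l,m+1},\qquad\forall m\geq2,\ r\geq1.
\]
Hence \eqref{DNexp} holds. The non-metrizable space $F'$ therefore admits Fourier hyperfunctions in any number $d\geq2$ of variables.
\end{example}

\subsection{Modified Fourier hyperfunctions}
For compact $K\subseteq\D^d$ put
\[
U_n^{\mathrm{mod}}(K)=\{z\in\C^d\mid\dist(z,K_0)<1/n\}\cup\{z\in\C^d\mid|z|>n,\ \dist(z/|z|,K_\infty)<1/n\}.
\]
Define $\Pm(K)$ as in Subsection \ref{germs}, using these sets and the weights $e^{|z|/n}$. The same arguments show that $\Pm(K)$ is reflexive and that its dual is a nuclear Fr\'echet space. Theorem \ref{kawai} holds with $\Pm$ in place of $\Ps$ \cite{Saburi}. We say that $E$ \emph{admits modified Fourier hyperfunctions} if there is a flabby sheaf on $\D^d$ whose sections supported in $K$ form $L(\Pm(K),E)$, for each $K$.

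\begin{theorem}\label{modified}
Let $d\geq1$. Let $E$ be a product of locally complete spaces, each of which has a fundamental sequence of bounded sets and satisfies $(A)$. Then $E$ admits modified Fourier hyperfunctions in $d$ variables. This applies in particular to $\mathcal{S}'(\R^N)$ and $\mathcal{D}'(X)$.
\end{theorem}

\section{Proof of Theorem \ref{omega}}\label{sec-omega}

\subsection{Log-convex inequalities and sufficiency}
We begin with the classical chain-of-balls argument, keeping track of the length of the chain.

\begin{lemma}\label{chain}
Let $0<\delta\leq\rho/4$. There is $\theta_0\in(0,1/2]$, depending only on $\delta/\rho$, with the following property. Let $\gamma$ be a path of length $\ell$ from $a$ to $b$ in $\C^d$. Let $\varphi$ be holomorphic with $|\varphi|\leq M$ on $\gamma+B(0,\rho)$, and let $|\varphi|\leq\varepsilon$ on $B(a,\delta)$. Then
\[
|\varphi|\leq M^{1-\theta}\varepsilon^\theta\ \text{ on }B(b,\rho/4),\qquad\forall\,0<\theta\leq\theta_02^{-4\ell/\rho}.
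\]
\end{lemma}

\begin{proof}
The claim is trivial if $\varepsilon\geq M$, so we may assume that $\varepsilon<M=1$. Put $\mu(w,r)=\sup_{B(w,r)}|\varphi|$. Apply Hadamard's three-circles theorem on the complex lines through $w\in\gamma$. This gives $\mu(w,\rho/2)\leq\mu(w,\rho/4)^{1/2}$, and also
\[
\mu(a,\rho/4)\leq\varepsilon^{2\theta_0},\qquad\text{where }2\theta_0=\log4/\log(\rho/\delta).
\]
If $|w-w'|\leq\rho/4$, it follows that $\mu(w',\rho/4)\leq\mu(w,\rho/4)^{1/2}$. We reach $b$ from $a$ in at most $4\ell/\rho+1$ such steps along $\gamma$.
\end{proof}

\begin{proposition}\label{pointwise}
Let $K\subseteq\D^d$ be compact and let $p,q,k\in\N$ satisfy $8p\leq q\leq k$. There is $\theta_1\in(0,1/2]$ such that, for all $\varphi$ with $|\varphi|_p<\infty$ and all $z\in U_q(K)$,
\begin{equation}\label{pw}
|\varphi(z)|\leq\bigl(e^{1-|x|/p}|\varphi|_p\bigr)^{1-\theta}|\varphi|_k^\theta,\qquad\forall\,0<\theta\leq\theta_1e^{-16p|x|/q}.
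\end{equation}
If $d=1$, $K_\infty=\emptyset$ or $K_\infty=S^{d-1}$, the inequality holds for $\theta=\theta_1$.
\end{proposition}

\begin{proof}
We join a point $a\in V_{2k}(K)$ to $x$ by a path $\gamma$ in $V_q(K)$.

If $\dist(x,K_0)<1/q$, choose $a\in K_0$ with $|x-a|<1/q$, and let $\gamma$ be the segment from $a$ to $x$. Otherwise $R=|x|>q$, and there is $\omega\in K_\infty$ with $|x/R-\omega|<1/q$. In that case put $a=\max(R,3k)\omega$. Go radially from $a$ to $R\omega$, and then along the shorter great circle arc from $R\omega$ to $x$.

In both cases the length of $\gamma$ satisfies $\ell\leq3k+2|x|/q$, and all points of $\gamma$ have modulus at least $|x|-1/q$. Under the additional hypothesis, either the second case does not occur or we may take $\omega=x/R$. Then $\ell\leq3k$.

Put $\rho=1/(2p)$ and $\delta=1/(2k)$. By \eqref{balls}, $\gamma+B(0,\rho)\subseteq U_p(K)$ and $B(a,\delta)\subseteq U_k(K)$. Hence $|\varphi|\leq e^{1-|x|/p}|\varphi|_p$ on the first set, and $|\varphi|\leq|\varphi|_k$ on the second. Since $|y|<1/q\leq\rho/4$, we have $z\in B(x,\rho/4)$. Lemma \ref{chain} now gives the result with $\theta_1=\theta_02^{-24pk}$.
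\end{proof}

\begin{proof}[Proof of Theorem \ref{omega} (sufficiency)]
Take $q=8p$ and $\theta=\theta_1$ in Proposition \ref{pointwise}. As $(1-\theta_1)/p\geq1/q$, we get $|\varphi|_q\leq e|\varphi|_p^{1-\theta_1}|\varphi|_k^{\theta_1}$.
\end{proof}

For general $K$, we balance the decay of $\theta$ against the decay of $\varphi$.

\begin{proposition}\label{log}
Let $K\subseteq\D^d$ be compact. For every $p\in\N$ there is $q=q(p)>p$ such that for every $k\geq q$ there is $j_0$ with
\begin{equation}\label{logineq}
\|\varphi\|_q\leq j^{-3}\|\varphi\|_p+e^{j/2}\|\varphi\|_k,\qquad\forall\varphi\in G_p,\ j\geq j_0.
\end{equation}
\end{proposition}

\begin{proof}
We first show that, for $q=256p^2$, $k\geq q$ and $r\geq r_0(p,k)$,
\begin{equation}\label{supversion}
|\varphi|_q\leq r^{-4}\max\bigl(|\varphi|_p,\,e^r|\varphi|_k\bigr).
\end{equation}
We may assume that $|\varphi|_p\leq1$ and $|\varphi|_k\leq e^{-r}$. Let $z\in U_q(K)$. If $|x|\geq8p\log r$, then
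\[
e^{|x|/q}|\varphi(z)|\leq e^{-|x|/(2p)}\leq r^{-4}.
\]
If $|x|<8p\log r$, then $16p|x|/q\leq\frac12\log r$. So we may take $\theta=\theta_1r^{-1/2}$ in \eqref{pw}, and
\[
e^{|x|/q}|\varphi(z)|\leq er\exp(-\theta_1r^{1/2})\leq r^{-4}
\]
for large $r$. This proves \eqref{supversion}.

Now apply \eqref{supversion} with $p+1$, $k+1$ and $r=j/2$, and use \eqref{equiv}. For $q(p)=256(p+1)^2+1$ and $k\geq q(p)$ we obtain
\[
\|\varphi\|_{q(p)}\leq Cj^{-4}\max\bigl(\|\varphi\|_p,\,e^{j/2}\|\varphi\|_k\bigr)
\]
for all large $j$, where $C$ depends only on $p$ and $k$. This implies \eqref{logineq}.
\end{proof}

\subsection{Necessity}
Let $d\geq2$. As in \cite{DVB}, we test on the translates $P_a=P(\cdot-a)$, $a\in\R^d$, of one entire function with $P(0)=1$. We take
\[
P(z)=\exp\Bigl(d-\sum_{l=1}^d\cosh z_l\Bigr).
\]
For $|y|<1$ we have $\sum_l\operatorname{Re}\cosh z_l\geq\frac12\sum_l\cosh x_l\geq\frac14e^{|x|/\sqrt d}$. Hence
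\begin{equation}\label{P}
|P(z)|\leq C\exp(-e^{|x|/d})\quad\text{for }|y|<1,\qquad\|P_a\|_{G_1(\D^d)}\leq Ce^{|a|}.
\end{equation}

\begin{lemma}\label{small}
Let $L\subseteq\D^d$ be compact and $\omega\in S^{d-1}\setminus L_\infty$. There are $k\in\N$ and $c>0$ such that $\|P_{t\omega}\|_{G_k(L)}\leq\exp(-e^{ct})$ for all large $t$.
\end{lemma}

\begin{proof}
Choose $k$ such that $\widetilde V_k(L)$ misses a neighborhood of $\omega\infty$. There is $\eta>0$ such that $|x-t\omega|\geq\eta t$ for all $x\in V_k(L)$ and all large $t$. For such $x$ and $t$ we also have $|x|\leq(1+1/\eta)|x-t\omega|$. By \eqref{P},
\[
\|P_{t\omega}\|^2_{G_k(L)}\leq C\int_{|w|\geq\eta t}\exp\bigl(-2e^{|w|/d}+2(1+1/\eta)|w|\bigr)\,dw.
\]
Any $0<c<\eta/d$ therefore works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{omega} (necessity)]
Let $d\geq2$ and $\emptyset\neq K_\infty\neq S^{d-1}$. Suppose that \eqref{Om} holds, and let $q$ correspond to $p=1$. Since $S^{d-1}$ is connected, there is $\omega\notin K_\infty$ with $\dist(\omega,K_\infty)<1/(q+1)$. For large $t$ we have $t\omega\in U_{q+1}(K)$. Take $k\geq q$ as in Lemma \ref{small}. Then \eqref{point}, \eqref{Om} and \eqref{P} give
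\[
1=P_{t\omega}(t\omega)\leq C_q\|P_{t\omega}\|_q\leq Ce^{(1-\theta)t}\exp(-\theta e^{ct}).
\]
This is false for large $t$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec-main}

\subsection{Sufficiency of the condition $\Ae$}
We first dualize Proposition \ref{log} into an approximation statement. Combined with $\Ae$, it yields a Mittag-Leffler theorem for $E$-valued operators, from which (G1) and (G2) follow.

\subsubsection{A Mittag-Leffler theorem}
Fix a compact set $K\subseteq\D^d$ and write $G_n=G_n(K)$.

\begin{lemma}\label{approx}
Let $p\in\N$ and $q=q(p)$. Let $(f_l)$ be a sequence in the unit ball of $G_q'$, and let $\lambda_l\geq0$ be summable. There are integers $j(l)\to\infty$ with $\sum_l\lambda_le^{j(l)}<\infty$, functionals $g_{l,j}\in\Ps(K)'$ for $j\geq j(l)$, and constants $C_k$ such that
\[
\|f_l-g_{l,j}\|_p^*\leq2j^{-3},\qquad\|g_{l,j}\|_k^*\leq C_ke^{j/2},\qquad\forall k,l\in\N,\ j\geq j(l).
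\]
\end{lemma}

\begin{proof}
By Proposition \ref{log}, there are $j_1\in\N$ and integers $k(j)\geq q$, tending to infinity, such that \eqref{logineq} holds with $k=k(j)$ for each $j\geq j_1$. Let $j(l)\geq j_1$ tend to infinity so slowly that $\sum_l\lambda_le^{j(l)}<\infty$.

Fix $l$ and $j\geq j(l)$. By \eqref{logineq} and the Hahn--Banach theorem, we have $f_l=f'+f''$ on $G_p$, where
\[
f'\in G_p',\quad\|f'\|_p^*\leq j^{-3},\qquad f''\in G_{k(j)}',\quad\|f''\|^*_{k(j)}\leq e^{j/2}.
\]
The space $G_{k(j)}$ is reflexive and injects continuously into $\Ps(K)$. Hence the restrictions of the elements of $\Ps(K)'$ are dense in $G_{k(j)}'$. Choose $g_{l,j}\in\Ps(K)'$ with $\|g_{l,j}-f''\|^*_{k(j)}\leq j^{-3}$.

The first estimate follows, and $\|g_{l,j}\|_k^*\leq2e^{j/2}$ whenever $k\leq k(j)$. For fixed $k$, only finitely many pairs $(l,j)$ satisfy both $j\geq j(l)$ and $k(j)<k$. This gives the second estimate.
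\end{proof}

\begin{proposition}\label{ML}
Let $E$ be locally complete and satisfy $\Ae$. Let $n_m\to\infty$ and $T_m\in L(G_{n_m},E)$. There are a Banach disk $B\subseteq E$ and operators $A_m\in\A(K)$ such that, for each $p\in\N$,
\[
\|T_m-A_m\|_{L(G_p,E_B)}\leq2^{-m}\qquad\text{for all sufficiently large }m.
\]
\end{proposition}

\begin{proof}
Choose $p_m\to\infty$ such that $q_m:=q(p_m)\leq n_m-2$ for $m\geq m_0$. For $m<m_0$ put $A_m=0$ and $F_{m,j}=\emptyset$. Let $m\geq m_0$. Since $G_{q_m}\to G_{n_m}$ is nuclear, we can write
\[
T_m=\sum_l\lambda_l\,f_l\otimes v_l\qquad\text{on }G_{q_m},
\]
with $\lambda_l\geq0$ summable, $\|f_l\|^*_{q_m}\leq1$, and $(v_l)$ bounded in $E$. Let $j(l)$ and $g_{l,j}$ be given by Lemma \ref{approx} for $p=p_m$. All these objects depend on $m$. Put $F_{m,j}=\{v_l\mid j(l)\leq j\}$.

The sets $F_{m,j}$ form an array. Hence there are Banach disks $B$ and $B_m$ with $F_{m,j}\subseteq jB+e^{-j}B_m$. We may assume that $B_m$ contains all the vectors $v_l$ belonging to the index $m$.

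Fix $m\geq m_0$. For $j\geq j(l)$ write
\[
v_l=jb_{l,j}+e^{-j}b'_{l,j},\qquad b_{l,j}\in B,\quad b'_{l,j}\in B_m,
\]
and put $h_{l,j}=g_{l,j+1}-g_{l,j}\in\Ps(K)'$. Then
\[
\|h_{l,j}\|^*_{p_m}\leq4j^{-3},\qquad\|h_{l,j}\|_k^*\leq3C_ke^{j/2},\qquad f_l=g_{l,j(l)}+\sum_{j\geq j(l)}h_{l,j}\ \text{ in }G_{p_m}'.
\]
Define
\begin{align*}
A&=\sum_l\lambda_l\,g_{l,j(l)}\otimes v_l+\sum_l\sum_{j\geq j(l)}\lambda_le^{-j}\,h_{l,j}\otimes b'_{l,j},\\
R&=\sum_l\sum_{j\geq j(l)}\lambda_l\,j\,h_{l,j}\otimes b_{l,j}.
\end{align*}
The series defining $A$ converge absolutely in $L(G_k,E_{B_m})$ for every $k$, so $A\in\A(K)$. The series defining $R$ converges absolutely in $L(G_{p_m},E_B)$, and $T_m=A+R$ on $G_{p_m}$.

Each term of $R$ belongs to $\A(K)$. Moving finitely many of these terms to $A$, we obtain $A_m\in\A(K)$ with $\|T_m-A_m\|_{L(G_{p_m},E_B)}\leq2^{-m}$. Since $p_m\to\infty$, the proof is complete.
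\end{proof}

\subsubsection{Gluing}

\begin{proof}[Proof of Theorem \ref{main}$(i)$]
We verify the two conditions of Lemma \ref{criterion}.

\emph{Condition} (G2). Put $K=\bigcap_jK_j$. By compactness, there are integers $n_j\to\infty$ with $K_j\subseteq\widetilde V_{n_j}(K)$ for all large $j$. For these $j$, restriction maps $G_{n_j}(K)$ continuously into $\Ps(K_j)$. Composing with $u_j$, we get $T_j\in L(G_{n_j}(K),E)$. For the remaining $j$ put $T_j=0$. Let $A_j\in\A(K)$ be given by Proposition \ref{ML}.

Fix $J,p\in\N$. Restriction maps $G_p(K_J)$ continuously into $G_p(K)$, and under this map $u_j$ coincides with $T_j$ for large $j$. Hence a tail of the series
\[
w_J=\sum_{j\geq J}(u_j-A_j)
\]
converges absolutely in $L(G_p(K_J),E_B)$. All its terms belong to $\A(K_J)$. As $p$ is arbitrary, $w_J\in\A(K_J)$. The operator $u=w_1$ then satisfies
\[
u-\sum_{j<J}u_j=w_J-\sum_{j<J}A_j\in\A(K_J).
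\]

\emph{Condition} (G1). Put $K=K_1\cap K_2$ and $Y_p=G_p(K_1)\oplus G_p(K_2)$. Let $Y=\Ps(K_1)\oplus\Ps(K_2)$ be the inductive limit of the Hilbert spaces $Y_p$. Consider
\[
\pi\colon Y\to\Ps(K),\qquad\pi(\varphi_1,\varphi_2)=\varphi_1-\varphi_2,
\]
which maps $Y_p$ continuously into $G_p(K)$. By Theorem \ref{kawai}, its transpose is injective and has the closed range
\[
\{(f_1,f_2)\in Y'\mid f_1+f_2=0\text{ on }\Ps(\D^d)\}.
\]
The transpose is thus a topological embedding of Fr\'echet spaces. By the Hahn--Banach theorem and reflexivity, $\pi$ is surjective. Let $Z=\ker\pi$.

Let $u\in\A(K_1\cup K_2)$. By compactness, for each $p$ there is $p'\geq p$ with
\[
U_{p'}(K_1)\cap U_{p'}(K_2)\subseteq U_p(K).
\]
The two components of an element of $Z\cap Y_p$ agree on $U_p(K)$. They therefore define a function $\psi\in G_{p'}(K_1\cup K_2)$, which depends continuously on them. Setting $T(\varphi_1,\varphi_2)=u(\psi)$, we obtain a linear map $T\colon Z\to E$ that is continuous on each $Z\cap Y_p$.

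It suffices to extend $T$ to an operator $S\in L(Y,E)$. Indeed, $(\varphi,\varphi)\in Z$ for $\varphi\in\Ps(\D^d)$, so that $u=S(\cdot,0)+S(0,\cdot)\in\A(K_1)+\A(K_2)$.

Let $S_p\in L(Y_p,E)$ be the orthogonal projection onto $Z\cap Y_p$ followed by $T$. The operator $\Delta_p=S_{p+1}|_{Y_p}-S_p$ vanishes on $Z\cap Y_p$. Hence it induces a continuous operator on $Q_p=\pi(Y_p)$, endowed with the quotient norm. The Banach spaces $Q_p$ increase, are continuously included in $\Ps(K)$, and cover it. By Grothendieck's factorization theorem \cite[Theorem 24.33]{MV}, there are $n_m\to\infty$ such that $G_{n_m}(K)\subseteq Q_m$ continuously for all large $m$.

Apply Proposition \ref{ML} to the operators induced by $\Delta_m$ on $G_{n_m}(K)$. We obtain $A_m\in\A(K)$ such that, for each $p$, a tail of $\sum_{m\geq p}(\Delta_m-A_m\pi)$ converges absolutely in $L(Y_p,E_B)$. Define
\[
S=S_p+\sum_{m\geq p}(\Delta_m-A_m\pi)-\sum_{m<p}A_m\pi\qquad\text{on }Y_p.
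\]
Since $S_{p+1}-S_p=\Delta_p$ on $Y_p$, the definitions for $p$ and $p+1$ agree there. Thus $S\in L(Y,E)$. On $Z\cap Y_p$ both sums vanish, and $S=S_p=T$.
\end{proof}

\subsection{Necessity of the condition $\Ae$}
We apply (G2) to point masses placed on a convergent sequence of rays. This gives a weak form of $\Ae$, which we then improve in two steps.

\begin{proposition}\label{rays}
Let $d\geq2$, and let $E$ be a locally complete lcHs satisfying \emph{(G2)}. There are constants $c_m>0$ with the following property. Whenever $(v_{m,j})_{j\in\N}$ is a bounded sequence in $E$ for each $m\in\N$, there are disks $B$ and $B_m$ such that
\begin{equation}\label{weak}
v_{m,j}\in e^{2^j}B+\exp(-e^{c_m2^j})B_m,\qquad\forall m,j\in\N.
\end{equation}
\end{proposition}

\begin{proof}
As $d\geq2$, there are distinct unit vectors $\omega_m$ converging to a unit vector that differs from all of them. Let $K_m$ be the closure in $\D^d$ of $\{2^j\omega_l\mid j\in\N,\ l\geq m\}$. These sets decrease, and $\omega_m\notin(K_{m+1})_\infty$. By \eqref{point} and local completeness,
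\[
u_m(\varphi)=\sum_j\varphi(2^j\omega_m)v_{m,j}
\]
defines an element of $\A(K_m)$. By (G2), there is $u\in\A(\D^d)$ such that $w_m=u-\sum_{l\leq m}u_l\in\A(K_{m+1})$ for every $m$. Evaluating at $P_a$ with $a=2^j\omega_m$, we find
\begin{equation}\label{three}
v_{m,j}=u(P_a)-w_m(P_a)-\sum_{\substack{l\leq m,\ n\in\N\\(l,n)\neq(m,j)}}P(2^n\omega_l-a)\,v_{l,n}.
\end{equation}

By \eqref{P}, $u(P_a)\in e^{2^j}B$, where $B$ is a fixed multiple of the image under $u$ of the unit ball of $G_1(\D^d)$. This disk does not depend on $m$.

Next, apply Lemma \ref{small} to $L=K_{m+1}$ and $\omega=\omega_m$. It yields $k$ and $c>0$, depending only on $m$, such that
\[
w_m(P_a)\in\exp(-e^{c2^j})B_m'
\]
for large $j$. Here $B_m'$ is the image under $w_m$ of the unit ball of $G_k(K_{m+1})$.

Finally, there is $\eta>0$, depending only on $m$, such that $|2^n\omega_l-a|\geq\eta(2^n+2^j)$ for all indices occurring in the sum in \eqref{three}. For $n\neq j$ this follows from $|2^n-2^j|\geq(2^n+2^j)/3$. For $n=j$ it follows from $\omega_l\neq\omega_m$. By \eqref{P} and the inequality $e^{s+t}\geq e^s+e^t-1$ for $s,t\geq0$, the absolute values of the coefficients in that sum add up to at most $C_m\exp(-e^{\eta2^j/d})$. The vectors $v_{l,n}$ with $l\leq m$ lie in a single Banach disk.

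Thus \eqref{weak} holds for large $j$ with $c_m=\min(c,\eta/d)$. It holds for all $j$ after enlarging $B_m$.
\end{proof}

The next lemma passes from sequences to arrays. Its proof is a category argument of the kind familiar from the theory of webbed spaces.

\begin{lemma}\label{baire}
Let $E$ have a fundamental bounded resolution, and let $\alpha_j,\beta_{m,j}>0$. Suppose that for every array of singletons there are disks $B$ and $B_m$ with $F_{m,j}\subseteq\alpha_jB+\beta_{m,j}B_m$ for all $m,j$. Then the same is true for every array.
\end{lemma}

\begin{proof}
Let $(D_\sigma)$ be the resolution. Split $\N$ into infinitely many infinite sets, so that each $\sigma\in\N^\N$ corresponds to a sequence $\sigma_0,\sigma_1,\dots$ in $\N^\N$. For $\nu=(m,j)$ put
\[
H_\nu^\sigma=\alpha_jD_{\sigma_0}+\beta_{m,j}D_{\sigma_m}.
\]
These sets increase with $\sigma$. Given an array $(F_\nu)$, we must find $\sigma$ with $F_\nu\subseteq H_\nu^\sigma$ for all $\nu$.

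We may assume that each $F_\nu$ is non-empty. Give the finite sets $F_\nu$ the discrete topology, and consider the compact space $X=\prod_\nu F_\nu$. For a finite sequence $s$ of natural numbers, let
\[
X_s=\bigcup_{\sigma\text{ extends }s}\ \prod_\nu(F_\nu\cap H_\nu^\sigma),\qquad F_\nu^s=\bigcup_{\sigma\text{ extends }s}(F_\nu\cap H_\nu^\sigma).
\]
By hypothesis, $X_\emptyset=X$. Each $X_s$ is the union of the countably many sets $X_{s'}$, where $s'$ extends $s$ by one entry. By Baire's theorem, there is $\tau\in\N^\N$ such that $X_{\tau|n}$ is non-meager for every $n$. Here $\tau|n$ consists of the first $n$ entries of $\tau$.

The closed set $\prod_\nu F_\nu^{\tau|n}$ contains $X_{\tau|n}$, so it has an interior point. Hence $F_\nu^{\tau|n}=F_\nu$ for all but finitely many $\nu$. For $n=0$ this equality holds for all $\nu$. We can therefore choose integers $n(\nu)\geq0$ with $F_\nu^{\tau|n(\nu)}=F_\nu$, in such a way that each value is taken only finitely often.

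For each $\nu$ and each $v\in F_\nu$, pick $\sigma^{\nu,v}$ extending $\tau|n(\nu)$ with $v\in H_\nu^{\sigma^{\nu,v}}$. At any given position, all but finitely many of the sequences $\sigma^{\nu,v}$ agree with $\tau$. Their pointwise supremum $\sigma$ thus belongs to $\N^\N$, and $F_\nu\subseteq H_\nu^\sigma$ for all $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
By Lemma \ref{criterion}, Proposition \ref{rays} and Lemma \ref{baire}, the inclusion \eqref{weak} holds for arrays. Put $\gamma_m=c_m/2$. We claim that for every array $(F_{m,r})_{m,r\in\N}$ there are disks $B$ and $B_m$ with
\begin{equation}\label{stretched}
F_{m,r}\subseteq rB+\exp(-r^{\gamma_m})B_m,\qquad\forall m,r\in\N.
\end{equation}
Indeed, apply \eqref{weak} to the unions of the sets $F_{m,r}$ over $e^{2^j}\leq r<e^{2^{j+1}}$. For such $r$ we have $e^{c_m2^j}\geq r^{\gamma_m}$. The indices $r\leq7$ are absorbed into $B_m$.

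It remains to replace $\gamma_m$ by $1$, which we do by applying \eqref{stretched} twice. Write each $v\in F_{m,r}$ as
\[
v=rb+\exp(-r^{\gamma_m})b',\qquad b\in B,\quad b'\in B_m,
\]
and put $N_m(r)=\lfloor\exp(r^{\gamma_m})\rfloor$. Let $F'_{m,N}$ be the set of the vectors $b'$ chosen for those $r$ with $N_m(r)=N$. These sets are finite and contained in $B_m$, so they form an array. Let $\widetilde B$ and $\widetilde B_m$ be the disks that \eqref{stretched} provides for it. Since $N_m(r)\exp(-r^{\gamma_m})\leq1$, we get
\[
F_{m,r}\subseteq rB+\widetilde B+\exp\bigl(-N_m(r)^{\gamma_m}\bigr)\widetilde B_m.
\]
For large $r$ we have $N_m(r)^{\gamma_m}\geq r$, and then $F_{m,r}\subseteq r(B+\widetilde B)+e^{-r}\widetilde B_m$. Hence $E$ satisfies $\Ae$.
\end{proof}

\section{Proof of Theorem \ref{modified}}\label{sec-mod}

In a complex cone, the balls in Lemma \ref{chain} can be taken of radius proportional to $|z|$. This restores $(\Omega)$.

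\begin{proposition}\label{modomega}
The space $\Pm(K)'$ satisfies $(\Omega)$ for every compact $K\subseteq\D^d$.
\end{proposition}

\begin{proof}
Write $|\varphi|_n=\sup\{e^{|z|/n}|\varphi(z)|\mid z\in U_n^{\mathrm{mod}}(K)\}$. Let $q=16p\leq k$ and $z\in U_q^{\mathrm{mod}}(K)$. We choose the data for Lemma \ref{chain} as follows.

If $|z-a|<1/q$ for some $a\in K_0$, take the constant path $\gamma$ at $b=a$, with $\rho=1/p$ and $\delta=1/k$. Otherwise $R=|z|>q$ and $|z-R\omega|<R/q$ for some $\omega\in K_\infty$. In that case let $\gamma$ be the segment from $a=\max(R,2k)\omega$ to $b=R\omega$, with $\rho=R/(4p)$ and $\delta=R/(4k)$.

In both cases $\delta/\rho=p/k$, $\ell/\rho\leq k$ and $z\in B(b,\rho/4)$. Furthermore,
\[
B(a,\delta)\subseteq U_k^{\mathrm{mod}}(K),\qquad\gamma+B(0,\rho)\subseteq U_p^{\mathrm{mod}}(K),
\]
and $|\varphi|\leq e^{2-|z|/(2p)}|\varphi|_p$ on $\gamma+B(0,\rho)$. Lemma \ref{chain} gives $\theta\in(0,1/2]$, independent of $z$ and $\varphi$, with
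\[
|\varphi(z)|\leq\bigl(e^{2-|z|/(2p)}|\varphi|_p\bigr)^{1-\theta}|\varphi|_k^\theta.
\]
Since $(1-\theta)/(2p)\geq1/q$, we conclude that $|\varphi|_q\leq e^2|\varphi|_p^{1-\theta}|\varphi|_k^\theta$.
\end{proof}

We combine this with the following theorem of Debrouwere and Neyt, which builds on work of Vogt. Here $\varepsilon$ denotes Schwartz's $\varepsilon$-product.

\begin{theorem}[{\cite[Theorem 6.3]{DN}}]\label{DNthm}
Let $S$ be a continuous linear surjection between nuclear Fr\'echet spaces whose kernel satisfies $(\Omega)$. Let $E$ be a locally complete lcHs that has a fundamental sequence of bounded sets and satisfies $(A)$. Then $S\varepsilon\,\mathrm{id}_E$ is surjective.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{modified}]
The proof of Lemma \ref{criterion} applies without change to $\Pm$. Conditions (G1) and (G2) pass to products of range spaces, so we may assume that $E$ has only one factor. For $E=\C$ both conditions hold, by \cite{Saburi} and Lemma \ref{criterion}. Hence the maps
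\begin{align*}
\Pm(K_1)'\times\Pm(K_2)'&\to\Pm(K_1\cup K_2)',&(f_1,f_2)&\mapsto f_1+f_2,\\
\textstyle\prod_j\Pm(K_j)'&\to\textstyle\prod_j\Pm(K_j)',&(f_j)_j&\mapsto(f_j-f_{j+1})_j,
\end{align*}
are surjective, where in the second line the sets $K_j$ decrease. By \eqref{support} and the open mapping theorem, their kernels are isomorphic to $\Pm(K_1\cap K_2)'$ and $\Pm(\bigcap_jK_j)'$, respectively. These spaces satisfy $(\Omega)$ by Proposition \ref{modomega}.

The $\varepsilon$-product commutes with products, and $\Pm(K)'\varepsilon E=L(\Pm(K),E)$. By Theorem \ref{DNthm}, the $E$-valued versions of both maps are surjective. The first gives (G1). The second gives (G2), with $u$ the first component of a preimage of $(u_j)_j$.

Finally, $s'$ satisfies $(A)$, being the dual of a space with $(DN)$. This covers $\mathcal{S}'(\R^N)\cong s'$ and $\mathcal{D}'(X)\cong(s')^\N$.
\end{proof}

\end{document}
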